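\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Clock}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\NL}{\cc{NL}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\coNP}{\cc{coNP}}
\newcommand{\PSpace}{\cc{PSpace}}
\newcommand{\NSpace}{\cc{NSpace}}
\newcommand{\NTiSp}{\cc{NTiSp}}
\newcommand{\Nk}{\cc{N}_\kappa}
\newcommand{\coNk}{\cc{coN}_\kappa}

\title{Universality of Confluent, Self-Loop Deterministic\\ Partially Ordered NFAs over Alphabets of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete, confluent and self-loop deterministic partially ordered NFAs (ptNFAs) recognize the piecewise testable languages. Their universality problem is known to be \coNP-complete over a fixed non-unary alphabet and \PSpace-complete over an alphabet of polynomial size. We determine its complexity for the whole range of alphabet sizes. With $n$ states and $\kappa(n)\ge2$ letters, non-universality is complete for the class of problems solvable nondeterministically in polynomial space and, simultaneously, in time $n^{O(\kappa(n^{O(1)}))}$. Our construction also turns any NFA with $n$ states into a ptNFA with $7n+3$ states that is universal if and only if the NFA is. Hence universality of $n$-state ptNFAs requires nondeterministic space linear in $n$. Finally, we show that for $n\ge5$ the maximal length of a shortest word rejected by an $n$-state ptNFA is exactly $2^{\lfloor n/2\rfloor-1}+2^{\lceil n/2\rceil-1}-2$. The earlier construction gave $2^{\Theta(\sqrt n)}$.
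\end{abstract}

\section{Introduction}

The lower levels of the Straubing-Th\'erien hierarchy of star-free languages have simple descriptions by \emph{partially ordered} automata, which never return to a state they have left. Partially ordered NFAs (poNFAs) recognize level $3/2$~\cite{STV}. Partially ordered DFAs recognize the $\mathcal R$-trivial languages~\cite{BF}, and the confluent ones among them recognize level~1, the \emph{piecewise testable languages}~\cite{Simon,KP}.

Both deterministic models have nondeterministic counterparts. A poNFA is \emph{self-loop deterministic}, or an \emph{rpoNFA}, if no letter allows it both to stay in a state and to leave it. These automata recognize the $\mathcal R$-trivial languages~\cite{KMT}. Complete and confluent rpoNFAs, called \emph{ptNFAs}, recognize the piecewise testable languages~\cite{MT,M16,MK21}.

This paper concerns \emph{universality}, the question whether an automaton accepts every word. For NFAs and poNFAs it is \PSpace-complete already over two letters~\cite{MS,KMT}. For rpoNFAs and ptNFAs, the size of the alphabet matters. Over a fixed alphabet of at least two letters, the problem is \coNP-complete~\cite{KMT,M16}. Over an alphabet of polynomial size, Kr\"otzsch, Masopust and Thomazo~\cite{KMT} proved it \PSpace-complete for rpoNFAs, and Masopust and Kr\"otzsch~\cite{MK17,MK21} did so for ptNFAs.

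The last result leaves three questions. First, padding extends it to $n^{\varepsilon}$ letters, where $n$ is the number of states, but we know of no completeness result for unbounded alphabets below that size, for instance for $\log n$ letters. Second, its proof uses $\Omega(s^3)$ states to simulate space $s$, so it does not exclude that ptNFAs can be tested in much less space than NFAs with as many states. Third, Masopust~\cite{M16} asked how many states a ptNFA needs to reject an exponentially long word while accepting all shorter ones. The automata of~\cite{MK17,MK21} reach length $2^{\Theta(\sqrt n)}$, whereas the subset construction gives the upper bound $2^n-1$.

We answer all three questions. Our main result, Theorem~\ref{thm:main}, states that non-universality of ptNFAs with $n$ states and at most $\kappa(n)$ letters is complete for
\begin{equation}\label{eq:class}
  \Nk=\bigcup_{d\ge1}\NTiSp\bigl(N^{d\,\kappa(N^d)},\,N^d\bigr).
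\end{equation}
Here $N$ is the input length, and $\NTiSp(t,s)$ is the class of languages accepted by nondeterministic Turing machines that run in time $O(t)$ and in space $O(s)$. For constant $\kappa$ this class is \NP, and for polynomial $\kappa$ it is \PSpace. The two known results are therefore the two ends of one theorem.

The proof gives a direct reduction from NFAs with $n$ states to ptNFAs with $7n+3$ states (Corollary~\ref{cor:linear}). It follows, without any complexity assumption, that universality of $n$-state ptNFAs cannot be decided in nondeterministic space $o(n)$ (Corollary~\ref{cor:space}). This matches the upper bound for general NFAs.

For the third question we obtain the exact answer. For $n\ge5$, every non-universal ptNFA with $n$ states rejects a word of length at most
\[
  h(n)=2^{\lfloor n/2\rfloor-1}+2^{\lceil n/2\rceil-1}-2,
\]
and this bound is attained (Theorem~\ref{thm:exact}). Since rpoNFAs reach $2^{n-1}-1$, the passage to ptNFAs halves the exponent. For the corresponding question on unrestricted NFAs, see~\cite{EKSW,Ryz}.

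Table~\ref{tab} compares the results with the earlier ones. The proof of one standard lemma is deferred to the appendix.

\begin{table}[ht]
\centering\small
\caption{Universality of ptNFAs with $n$ states}\label{tab}
\smallskip
\begin{tabular}{l|l|l}
 & Earlier work & This paper\\ \hline
$|\Sigma|=1$ & \NL-complete~\cite{MK17} & \\
$|\Sigma|\ge2$ fixed & \coNP-complete~\cite{M16} & special case of Thm.~\ref{thm:main}\\
$|\Sigma|\le\log^j n$ & & $\cc{coNTiSp}(2^{O(\log^{j+1}N)},N^{O(1)})$-complete\\
$|\Sigma|\le\kappa(n)$ & & $\coNk$-complete (Thm.~\ref{thm:main})\\
$|\Sigma|$ polynomial & \PSpace-complete~\cite{MK17} & special case of Thm.~\ref{thm:main}\\ \hline
States used for space $s$ & $\Omega(s^3)$~\cite{MK17} & $O(s)$ (Cor.~\ref{cor:linear}, \ref{cor:space})\\
Shortest rejected word & $2^{\Omega(\sqrt n)}$~\cite{MK17} & exactly $h(n)$ for $n\ge5$ (Thm.~\ref{thm:exact})
\end{tabular}
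\end{table}

\section{Preliminaries}

An NFA is a tuple $\A=(Q,\Sigma,\cdot,I,F)$, where $q\cdot a\subseteq Q$ is the set of successors of $q$ under $a$. The notation extends to sets of states and to words. The states of $I\cdot w$ are \emph{active} after $w$, and $w$ is \emph{rejected} if none of them is in $F$. The automaton is \emph{universal} if it rejects no word, and \emph{complete} if no set $q\cdot a$ is empty. A state $q$ \emph{loops} under $a$ if $q\in q\cdot a$. We write $\Sigma(q)$ for the set of all such letters.

The automaton is a \emph{poNFA} if reachability is a partial order on $Q$. A poNFA is an \emph{rpoNFA} if $q\cdot a=\{q\}$ whenever $q$ loops under $a$. For $\Gamma\subseteq\Sigma$, let $G(\A,\Gamma)$ be the graph of the transitions under letters of $\Gamma$. Its connected components, with directions ignored, are the \emph{$\Gamma$-components}. A \emph{ptNFA} is a complete poNFA with the \emph{unique maximal state} (UMS) property: in the graph $G(\A,\Sigma(q))$, each state $q$ is the only maximal state of its component. The ptNFAs are exactly the complete and confluent rpoNFAs~\cite{MK17,MK21}. From this equivalence we only use that every ptNFA is an rpoNFA.

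All our ptNFAs satisfy the following criterion, which is also used in~\cite{MK17}.

\begin{lemma}\label{lem:crit}
Let $\A$ be a complete rpoNFA with a single maximal state $\top$. Suppose that no state $q\ne\top$ is entered from another state under a letter of $\Sigma(q)$. Then $\A$ is a ptNFA.
\end{lemma}
\begin{proof}
For $q\neq\top$, the $\Sigma(q)$-component of $q$ is $\{q\}$. By completeness, $\Sigma(\top)=\Sigma$, and $\top$ is the only maximal state of $G(\A,\Sigma)$.
\end{proof}

In our constructions, $\top$ is an accepting state that loops under all letters. Whenever we specify no transition from a state $q$ under a letter $a$, we mean $q\cdot a=\{\top\}$. Once $\top$ is active, the input is accepted however it continues.

We use the classical encoding of computations~\cite{MS}, \cite[Section~10.6]{AHU} in the following form.

\begin{lemma}\label{lem:tm}
Let $\M$ be a nondeterministic Turing machine working in space $O(N^d)$, where $d\ge1$ is an integer. From an input $x$ of length $N$, one can compute in logarithmic space an NFA $\A_x$ over $\{0,1\}$ with $O(N^d)$ states and the following properties. If $\M$ does not accept $x$, then $\A_x$ is universal. If $\M$ accepts $x$ in $t\geq1$ steps, then $\A_x$ rejects a word of length $O(N^{2d}t)$.
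\end{lemma}

\section{Universality of ptNFAs over Growing Alphabets}\label{sec:main}

An \emph{alphabet bound} is a nondecreasing function $\kappa\colon\mathbb N\to\{2,3,\ldots\}$ that is computable in logarithmic space, with argument and value written in unary. In particular, $\kappa$ grows at most polynomially. An automaton with $n$ states is \emph{$\kappa$-bounded} if it has at most $\kappa(n)$ letters. Let $\coNk$ consist of the complements of the languages in the class~\eqref{eq:class}. This section proves the following result.

\begin{theorem}\label{thm:main}
For every alphabet bound $\kappa$, universality of $\kappa$-bounded ptNFAs is $\coNk$-complete under logarithmic-space reductions. The same holds for $\kappa$-bounded rpoNFAs.
\end{theorem}

The NFA of Lemma~\ref{lem:tm} waits in a cycle until it decides to check a part of the input for an error. A ptNFA cannot do this, and there are two obstacles to imitating it.
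\begin{description}
\item[(i)] A state can start a check only when it is left, so the states that start checks have to be activated again and again.
\item[(ii)] A check that finds no error cannot stop, because of completeness. Sending it to a rejecting sink would violate the UMS property.
\end{description}
We follow the plan of the earlier proofs. Checks are started by a counter, as in~\cite{KMT}. Finished checks are moved to non-accepting states of the counter, from which $\top$ is not reached on a correct input, as in~\cite{MK17}.

Our construction differs in three ways. The counter restarts its lower levels from their first states, so that $r$ letters and $O(rm)$ states count to $m^r$. For $m=2$, such restarts, together with a mirrored copy of the states, appear in~\cite{MT,M16}, where they yield minimal DFAs of exponential depth. Next, all states of the counter share a single checking automaton of linear size. Finally, the letters of the counter serve as separators, so that the two alphabet sizes are added and not multiplied.

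We begin with the counter. For $r\ge1$ and $m\ge2$, the automaton $\Clock_{r,m}$ has the letters $\#_1,\ldots,\#_r$. Its states are $\top$ and, for each \emph{level} $j\in\{1,\ldots,r\}$, the states $p_{j,i}$ and $\bar p_{j,i}$ with $1\le i<m$. The states $p_{j,1}$ are initial, and all states except the $\bar p_{j,i}$ are accepting. The transitions are as follows.
\begin{enumerate}
\item The states of level $j$ loop under $\#_g$ for all $g<j$.
\item Under $\#_j$, state $p_{j,i}$ goes to $\bar p_{j,1}$, to $p_{g,1}$ for all $g<j$, and, if $i<m-1$, to $p_{j,i+1}$.
\item Under $\#_j$, state $\bar p_{j,i}$ goes to $\bar p_{j,i+1}$ if $i<m-1$.
\item Under $\#_g$ with $g>j$, state $\bar p_{j,i}$ goes to $\bar p_{g,1}$.
\end{enumerate}
For $0\le T<m^r$, let $e_1,\ldots,e_r$ be the digits of $T$ in base $m$, starting with the least significant one. We put
\[
  K_T=\{p_{j,e_j+1}\mid e_j<m-1\}\cup\{\bar p_{j,i}\mid 1\le i\le e_j\}.
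\]
If $T<m^r-1$, then $j(T)$ denotes the least $j$ with $e_j<m-1$.

\begin{lemma}\label{lem:clock}
The automaton $\Clock_{r,m}$ is a ptNFA with $2r(m-1)+1$ states. If $T<m^r-1$ and $g=j(T)$, then $K_T\cdot\#_g=K_{T+1}$. In all other cases, $\top\in K_T\cdot\#_g$. Consequently, $\Clock_{r,m}$ rejects exactly one word, and its length is $m^r-1$.
\end{lemma}
\begin{proof}
List first the states $p_{j,i}$ by decreasing level, then the states $\bar p_{j,i}$ by increasing level, and then $\top$. Within a level, order them by increasing $i$. No transition goes backwards in this list. A state of level $j$ is left, or entered from another state, only under letters $\#_g$ with $g\ge j$, and it does not loop under these. Hence Lemma~\ref{lem:crit} applies.

If $T=m^r-1$ or $g<j(T)$, then $K_T$ contains $\bar p_{g,m-1}$, which goes to $\top$ under $\#_g$. Otherwise let $j=j(T)$. If $g>j$, then $p_{j,e_j+1}\in K_T$ goes to $\top$. Now let $g=j$. The states on levels above $j$ loop. Below level $j$, the set $K_T$ contains only barred states, and they go to $\bar p_{j,1}$. The states $\bar p_{j,1},\ldots,\bar p_{j,e_j}$ go to $\bar p_{j,2},\ldots,\bar p_{j,e_j+1}$. State $p_{j,e_j+1}$ goes to $\bar p_{j,1}$, to $p_{1,1},\ldots,p_{j-1,1}$, and, if $e_j+1<m-1$, to $p_{j,e_j+2}$. The resulting set is $K_{T+1}$.

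The last claim follows, since $K_0$ is the set of initial states and $K_T$ contains an accepting state unless $T=m^r-1$.
\end{proof}

For example, $\Clock_{2,3}$ rejects only $\#_1\#_1\#_2\#_1\#_1\#_2\#_1\#_1$. We now let each step of the counter simulate one step of an arbitrary NFA.

\begin{lemma}\label{lem:sim}
Let $\A$ be an NFA with $n$ states over an alphabet $\Sigma$ with $|\Sigma|\ge2$, and let $r\ge1$ and $m\ge2$. There is a ptNFA $\B$ with $5n+2r(m-1)+3$ states and $|\Sigma|+r$ letters that is universal if and only if $\A$ accepts all words of length less than $m^r$. It can be computed in logarithmic space from $\A$, $1^r$ and $1^m$.
\end{lemma}
\begin{proof}
Let $\A=(\{1,\ldots,n\},\Sigma,\cdot,I,F)$, and fix a letter $\mathtt 1\in\Sigma$. A word $z\in\Sigma^n$ represents the set $[z]$ of the positions at which it has the letter $\mathtt 1$. As $|\Sigma|\ge2$, every set of states of $\A$ is represented.

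The alphabet of $\B$ is the disjoint union of $\Sigma$ and $\{\#_1,\ldots,\#_r\}$. We take the states and transitions of $\Clock_{r,m}$ and add the $5n+2$ states
\[
  s_0,\ldots,s_n,\qquad u_n,\ldots,u_1,\qquad h_1,\ldots,h_n,\qquad v_n,\ldots,v_1,\qquad d_0,\ldots,d_n .
\]
The states $s_i$ track the position in a word $z$. The states $u_q$ and $h_q$ store the set $[z]$, and the states $v_q$ compare its successors with the next set. Finished checks wait in the states $d_i$. The new transitions, for all $x\in\Sigma$ and all levels $j$, are these.
\begin{enumerate}
\item The states of $\Clock_{r,m}$ loop under $x$, and $p_{j,i}\xrightarrow{\#_j}s_0$ for all $i$.
\item $s_i\xrightarrow{x}s_{i+1}$ for $i<n$, and $s_n\xrightarrow{x}d_n$. In addition, $s_i\xrightarrow{\mathtt 1}u_n$ for $i\ge1$.
\item $u_i\xrightarrow{x}u_{i-1}$ for $i\ge2$, and $u_q\xrightarrow{\#_j}h_q$ for all $q$.
\item $h_q\xrightarrow{x}d_0$, and $h_q\xrightarrow{x}v_{q'}$ whenever $q'\in q\cdot x$ in $\A$.
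\item $v_i\xrightarrow{x}v_{i-1}$ for $i\ge2$, and $v_1\xrightarrow{\mathtt 1}d_0$.
\item $d_i\xrightarrow{x}d_{i+1}$ for $i<n$, and $d_i\xrightarrow{\#_j}\bar p_{j,1}$ for all $i$.
\end{enumerate}
The accepting states of $\B$ are $\top$, the states $s_0,\ldots,s_n$, and the states $u_q$ with $q\in F$. For $0\le T<m^r$ and $X\subseteq\{1,\ldots,n\}$, let
\[
  P(T,X)=K_T\cup\{s_1\}\cup\{v_q\mid q\in X\}.
\]
The set of initial states is $P(0,I)$. This construction needs only logarithmic space.

Insert the new states, in the displayed order, between the unbarred and the barred states in the list from the proof of Lemma~\ref{lem:clock}. Again no transition goes backwards. The new states have no loops, and a state of level $j$ is still entered and left only under letters $\#_g$ with $g\ge j$. By Lemma~\ref{lem:crit}, $\B$ is a ptNFA.

Suppose that the active set is $P(T,X)$, possibly together with $d_0$. We determine how a rejected input can continue.

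The states $s_i$ are accepting and go to $\top$ under every $\#_j$. The input must therefore continue with a word $z\in\Sigma^n$. For $q\in X$, the path from $v_q$ reads the $q$th letter of $z$ in state $v_1$, and it reaches $\top$ unless that letter is $\mathtt 1$. Hence we must have $X\subseteq[z]$. For $q\in[z]$, the $q$th letter of $z$ takes $s_q$ to $u_n$, and the remaining $n-q$ letters lead on to $u_q$. A path that is in $d_0$ reads at most $n$ further letters of $z$, so it does not reach $\top$. Thus, if $X\subseteq[z]$, the active set after $z$ is
\[
  K_T\cup\{u_q\mid q\in[z]\}\cup D,\qquad\text{where } d_n\in D\subseteq\{d_0,\ldots,d_n\}.
\]
If the input ends here, it is rejected if and only if $[z]\cap F=\emptyset$.

Suppose that it goes on. A letter of $\Sigma$ takes $d_n$ to $\top$. By Lemma~\ref{lem:clock}, we must therefore have $T<m^r-1$, and the next letter must be $\#_{j(T)}$. It takes $D$ to $\bar p_{j(T),1}\in K_{T+1}$, so the active set becomes $K_{T+1}\cup\{s_0\}\cup\{h_q\mid q\in[z]\}$. Because of $s_0$, a letter $x\in\Sigma$ must follow. After it, the active set is $P(T+1,[z]\cdot x)$, possibly together with $d_0$.

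By induction, $\B$ rejects exactly the words
\[
  z_0\ \#_{j(0)}\,x_1z_1\ \#_{j(1)}\,x_2z_2\ \cdots\ \#_{j(T-1)}\,x_Tz_T
\]
with $0\le T<m^r$, $x_i\in\Sigma$ and $z_i\in\Sigma^n$ that satisfy
\[
  I\subseteq[z_0],\qquad [z_{i-1}]\cdot x_i\subseteq[z_i]\ \text{ for }1\le i\le T,\qquad [z_T]\cap F=\emptyset .
\]
These conditions imply that $\A$ rejects $x_1\cdots x_T$. Conversely, if $\A$ rejects $x_1\cdots x_T$ with $T<m^r$, then they hold for $[z_i]=I\cdot x_1\cdots x_i$.
\end{proof}

The next lemma shows that $k$ letters cannot count much further than our counter does. A similar bound in terms of the depth of the automaton underlies the \coNP\ upper bound in~\cite{KMT}.

\begin{lemma}\label{lem:changes}
Let an rpoNFA with $n$ states read, from any set of states, a word with at most $k$ distinct letters. Then the active set changes at most $\sum_{i=1}^k\binom ni$ times. In particular, a non-universal rpoNFA with $n$ states and $k$ letters rejects a word of at most this length.
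\end{lemma}
\begin{proof}
Let $f(n,k)$ be the maximal number of changes, with $f(0,k)=f(n,0)=0$. Choose a minimal state $q$. While $q$ is inactive or loops, it has no effect on the other $n-1$ states. If this is so throughout the word, there are at most $f(n-1,k)$ changes. Otherwise $q$ is active at the start, and the word is $w_1aw_2$, where $a$ is the first letter under which $q$ does not loop. Then $a$ does not occur in $w_1$, and $q$ is inactive during $w_2$. Therefore
\[
  f(n,k)\le f(n-1,k-1)+1+f(n-1,k),
\]
and the bound follows from Pascal's rule. Every letter of a shortest rejected word changes the active set, since it could be deleted otherwise.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that non-universality is in $\Nk$ for rpoNFAs and is $\Nk$-hard for ptNFAs.

Whether an input is an automaton of the required kind can be checked in polynomial time. Consider a $\kappa$-bounded rpoNFA of size $N$, with $n\le N$ states and $k\le\kappa(N)$ letters. If it is not universal, then it rejects a word of length less than $(n+1)^k$ by Lemma~\ref{lem:changes}. We guess this word letter by letter, storing only its length and the active set. This takes polynomial space and time $N^{O(\kappa(N))}$.

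For hardness, let $\M$ be a nondeterministic machine that works in time $O(N^{d\kappa(N^d)})$ and space $O(N^d)$. Let $x$ be an input of length $N$, and put $k=\kappa(N^d)$. We may assume that $N$ is large, since finitely many inputs can be handled by a table. If $\M$ does not accept $x$, then the NFA $\A_x$ of Lemma~\ref{lem:tm} is universal. Otherwise it rejects a word of length $O(N^{dk+2d})$, which is less than $N^{3dk}$ because $k\ge2$.

If $k\ge3$, we apply Lemma~\ref{lem:sim} to $\A_x$ with $r=k-2\ge k/3$ and $m=N^{9d}$. Then $m^r\ge N^{3dk}$, so $\B$ is non-universal if and only if $\M$ accepts $x$. The ptNFA $\B$ is of polynomial size. It has $k=\kappa(N^d)$ letters and more than $N^d$ states, so it is $\kappa$-bounded.

If $k=2$, then $\lambda=N^{3dk}$ is polynomial and no counter is needed. We complete $\A_x$ with a rejecting sink and unroll it. The new states are $\top$ and the pairs $(q,i)$ with $0\le i\le\lambda$. Each transition $q\xrightarrow{a}q'$ gives the transitions $(q,i)\xrightarrow{a}(q',i+1)$ for $i<\lambda$. State $(q,0)$ is initial if $q$ is, and $(q,i)$ is accepting if $q$ is. By Lemma~\ref{lem:crit}, this is a ptNFA over two letters. It rejects exactly the words of length at most $\lambda$ that $\A_x$ rejects.

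In both cases, the reduction works in logarithmic space.
\end{proof}

A non-universal NFA with $n$ states rejects a word of length less than $2^n$. Lemma~\ref{lem:sim} with $m=2$ and $r=n$ therefore gives the following.

\begin{corollary}\label{cor:linear}
From an NFA with $n$ states and $k\ge2$ letters, one can compute in logarithmic space a ptNFA with $7n+3$ states and $n+k$ letters that is universal if and only if the NFA is.
\end{corollary}

A unary NFA can be treated by first duplicating its letter.

For the next consequence, recall that nondeterministic space classes, for bounds that are at least logarithmic, are closed under complement~\cite{Imm,Sze}. Recall also that $\NSpace(\tau(N))\ne\NSpace(N)$ whenever $\tau(N)=o(N)$, see~\cite{Imm}.

\begin{corollary}\label{cor:space}
Universality of ptNFAs with $n$ states and at most $n$ letters is decidable in nondeterministic space $O(n)$, but not in nondeterministic space $o(n)$.
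\end{corollary}
\begin{proof}
For the upper bound, guess a rejected word while storing the active set, and use closure under complement. Now suppose that space $\sigma(n)=o(n)$ suffices. We may take $\sigma$ nondecreasing. Let $\tau(N)=\log N+N\sup_{n\ge N}\sigma(n)/n$, so that $\tau(N)=o(N)$. Take any $L\in\NSpace(N)$, and apply Lemma~\ref{lem:tm} and Corollary~\ref{cor:linear} to its complement. This reduces $L$ in logarithmic space to universality of ptNFAs with $O(N)$ states and fewer letters than states. Hence $L\in\NSpace(\tau(N))$ for every such $L$, a contradiction.
\end{proof}

By the same argument, $7n+3$ cannot be replaced by $o(n)$ in Corollary~\ref{cor:linear}.

\section{Shortest Rejected Words of ptNFAs}\label{sec:exact}

Let $\ell(n,k)$ be the maximal length of a shortest rejected word over all non-universal ptNFAs with $n$ states and $k$ letters, and let $\ell(n)=\max_k\ell(n,k)$. The previous section determines $\ell(n,k)$ up to a factor of $2^{O(k)}$.

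\begin{corollary}\label{cor:nk}
If $n>2k$, then $(n/(2k))^k\le\ell(n,k)+1\le(en/k)^k$.
\end{corollary}
\begin{proof}
For the lower bound, take $\Clock_{k,m}$ with $m=\lceil n/(2k)\rceil$. It has at most $n$ states, and we can add unreachable states that go to $\top$. The upper bound follows from Lemma~\ref{lem:changes} and $\sum_{i=0}^k\binom ni\le(en/k)^k$.
\end{proof}

For unrestricted alphabets, we find the exact value. Recall that $h(n)=2^{\lfloor n/2\rfloor-1}+2^{\lceil n/2\rceil-1}-2$. We have $h(3)=1$, $h(4)=2$ and $h(n+2)=2h(n)+2$.

\begin{theorem}\label{thm:exact}
For all $n\ge2$, we have $\ell(n)=\max\{n-1,h(n)\}$. In particular, $\ell(n)=h(n)$ for $n\ge5$.
\end{theorem}

The minimal DFA for the unary words of length less than $n-1$ is a ptNFA with $n$ states, so $\ell(n)\ge n-1$. The following lemma completes the lower bound.

\begin{lemma}\label{lem:lower}
For every $n\ge3$, there is a ptNFA with $n$ states whose only rejected word has length $h(n)$.
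\end{lemma}
\begin{proof}
We construct automata that satisfy the hypothesis of Lemma~\ref{lem:crit}. In each of them, the set $I$ of initial states and the set $E$ of non-accepting states are nonempty and disjoint. Moreover, there is a word $W=b_1\cdots b_h$ with $h=h(n)$ such that the sets $S_t=I\cdot b_1\cdots b_t$ have two properties:
\begin{description}
\item[(a)] $S_h=E$, and $S_t\not\subseteq E$ for $t<h$;
\item[(b)] $\top\in S_t\cdot a$ for every letter $a$, except when $t<h$ and $a=b_{t+1}$.
\end{description}
These imply that $W$ is the only rejected word. For $n=3$ and $n=4$, we take a unary path that ends in $\top$. Its first state is initial, and the state before $\top$ is the only non-accepting one.

To pass from $n$ to $n+2$, we add two states $p,\bar p$ and two letters $x,y$. Both new states loop under all old letters. Under $x$, state $p$ goes to all states of $I$, and the states of $E$ loop. Under $y$, the states of $I$ loop, and the states of $E$ go to $\bar p$. The new set of initial states is $I\cup\{p\}$, and the new set of non-accepting states is $E\cup\{\bar p\}$.

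Placing $p$ first and $\bar p$ just before $\top$ shows that the automaton is partially ordered, and its loops are deterministic. Apart from $\top$, only states of $I$ are entered under $x$, and only $\bar p$ is entered under $y$. The new states are not entered under old letters. Since $I\cap E=\emptyset$, the hypothesis of Lemma~\ref{lem:crit} is preserved.

The word $WxyW$ has length $2h+2$ and passes through the sets
\[
  S_0\cup\{p\},\ \ldots,\ S_h\cup\{p\},\quad I\cup E,\quad S_0\cup\{\bar p\},\ \ldots,\ S_h\cup\{\bar p\}.
\]
Property (a) is immediate. For the old letters, (b) is inherited; at $I\cup E$ we use $E=S_h$. From $S_t\cup\{p\}$, letter $y$ takes $p$ to $\top$, and for $t<h$ letter $x$ takes a state of $S_t\setminus E$ to $\top$. From $I\cup E$, letter $x$ takes $I$ to $\top$. From $S_t\cup\{\bar p\}$, both new letters take $\bar p$ to $\top$.
\end{proof}

The idea of the upper bound is to cut the automaton at a middle state $c$. The active states below $c$ behave like a decreasing binary counter as the word is read. Among the states above $c$, those from which the rest of the word is rejected behave like a second counter. If a letter affects neither counter nor the state $c$, it can be deleted. The lengths of the two counters are therefore added, not multiplied. Most of the proof shows that the steps that matter only for $c$ can be saved as well.

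Fix a non-universal ptNFA $\A$ with $n\ge2$ states. Number them $1,\ldots,n$ so that no transition leads to a smaller state. A state is \emph{$\Gamma$-stable} if it loops under all letters of $\Gamma$. By completeness, the largest state of a $\Gamma$-component is $\Gamma$-stable. We call it the \emph{root} of the component. It is the only $\Gamma$-stable state there. Indeed, if $q$ and $q'$ are $\Gamma$-stable and in one $\Gamma$-component, then $q'$ lies in the $\Sigma(q)$-component of $q$. By the UMS property, $q$ is reachable from $q'$, and symmetry gives $q=q'$.

To \emph{drain} a set of states with $\Gamma$, we repeat the following step. Take the least active state that is not $\Gamma$-stable, called the \emph{pivot}, and read a letter of $\Gamma$ under which it does not loop. All smaller active states loop, and the pivot goes to larger states. The pivots therefore increase strictly, and after at most $n-1$ steps only roots are active.

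If no $\Sigma$-stable state is accepting, then draining $I$ with $\Sigma$ gives a rejected word of length at most $n-1$. From now on we may thus assume that state $n$ is accepting.

Fix a rejected word $a_1\cdots a_N$. A state is \emph{safe at time $t$} if $a_{t+1}\cdots a_N$ is not accepted from it. Let $Z_t$ be the set of these states. Then $I\subseteq Z_0$, $Z_N=Q\setminus F$, and
\begin{equation}\label{eq:safe}
  q\in Z_{t-1}\iff q\cdot a_t\subseteq Z_t .
\end{equation}
The \emph{status} of a state is whether it is safe. The \emph{alphabet} of an interval $[u,v]$ of times is $\{a_{u+1},\ldots,a_v\}$. A set $X$ of states is \emph{closed} under $\Gamma$ if $X\cdot a\subseteq X$ for all $a\in\Gamma$.

\begin{lemma}\label{lem:status}
Let $[u,v]$ be an interval with alphabet $\Gamma$, and let $X$ be closed under $\Gamma$.
\begin{description}
\item[(a)] If no state of $X$ changes its status in $[u,v]$, then every state of $X$ has the same status as the root of its $\Gamma$-component.
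\item[(b)] If some state of $X$ changes its status in $[u,v]$, then $Z_u\cap X\ne Z_v\cap X$.
\end{description}
\end{lemma}
\begin{proof}
(a) Let $Z=Z_u\cap X$. By~\eqref{eq:safe}, for all $q\in X$ and $a\in\Gamma$, we have $q\in Z$ if and only if $q\cdot a\subseteq Z$. As $X$ is closed, the same holds for all words over $\Gamma$. Apply this to a word that drains $\{q\}$ to the root.

(b) Let $q$ be the largest state of $X$ that changes its status. Part (a) applies to the closed set $X'=\{p\in X\mid p>q\}$. So all states of $X'$ in the $\Gamma$-component of $q$ have one and the same status $\beta$. Let $u<t\le v$. If $q$ loops under $a_t$, it has the same status at times $t-1$ and $t$. Otherwise $q\cdot a_t$ is a nonempty subset of $X'$ in the component of $q$, so $q$ has status $\beta$ at time $t-1$. Going backwards in time, the status of $q$ can thus only change to $\beta$. Hence it changes exactly once.
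\end{proof}

Let $c=\lfloor n/2\rfloor$ and $L=\{1,\ldots,c-1\}$. For a set $S$ of states, put
\[
  \Phi(S)=\sum_{q\in S\cap L}2^{c-1-q}.
\]
If all states of $S\cap L$ loop under $a$, then $(S\cdot a)\cap L=S\cap L$. Otherwise $\Phi(S\cdot a)<\Phi(S)$, because the least state of $S$ that does not loop becomes inactive and nothing changes below it.

We say that an interval $[u,v]$ has \emph{cost at most $b$} if, for every $S\subseteq Z_u$, there is a word $w$ with
\[
  S\cdot w\subseteq Z_v\qquad\text{and}\qquad |w|\le\Phi(S)-\Phi(S\cdot w)+b .
\]
Bounds on the costs of consecutive intervals add up. Every interval $[t-1,t]$ has cost at most~$1$.

Our usual choice of $w$ is the word read by the \emph{reduced run} from $S$. This run starts with $S_u=S$ and performs the following step for $t=u+1,\ldots,v$.
\begin{itemize}
\item If some state of $S_{t-1}\cap L$ does not loop under $a_t$, it reads $a_t$. We call step $t$ \emph{free}.
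\item Otherwise, if $S_{t-1}\subseteq Z_t$, it skips $a_t$.
\item Otherwise, it reads $a_t$. We call step $t$ \emph{charged} and choose a \emph{witness} in $S_{t-1}\setminus Z_t$.
\end{itemize}
Here $S_t=S_{t-1}\cdot a_t$ if the letter is read, and $S_t=S_{t-1}$ if it is skipped. By~\eqref{eq:safe}, $S_t\subseteq Z_t$ at all times. Every free step decreases $\Phi$, so a bound on the number of charged steps is a bound on the cost. The witness of step $t$ belongs to $Z_{t-1}\setminus Z_t$. In particular, it does not loop under $a_t$, and so it is at least $c$.

For $c\le j<n$, a \emph{$j$-interval} is an interval in which no state greater than $j$ changes its status.

\begin{lemma}\label{lem:count}
Let $[u,v]$ be a $j$-interval, let $X$ be closed under its alphabet, and let $Y=\{q\in X\mid q\le j\}$. In a reduced run on $[u,v]$ or on $[u-1,v]$, at most $2^{|Y|}-1$ charged steps have their witness in $Y$.
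\end{lemma}
\begin{proof}
Let $t<t'$ be two such steps. Then $[t,t']\subseteq[u,v]$, and the witness of $t'$ changes its status in $[t,t']$. By Lemma~\ref{lem:status}(b), the sets $Z_t$ and $Z_{t'}$ differ on $X$, and hence on $Y$. The sets $Z_t\cap Y$ of these steps are thus pairwise distinct. None of them equals $Y$, since each misses a witness.
\end{proof}

With $X=\{c,\ldots,n\}$, the lemma shows that
\begin{equation}\label{eq:crude}
  \text{every $j$-interval has cost at most } 2^{j-c+1}-1 .
\end{equation}
This already gives $\ell(n)=O(2^{n/2})$. For the exact value, we need to halve the bound. We say that a $j$-interval with alphabet $\Gamma$ has an \emph{exit} if the $\Gamma$-component of $c$ contains a state greater than $j$ that is safe in the interval. We first treat an interval with an exit together with the step before it.

\begin{lemma}\label{lem:exit}
Let $[u,v]$ be a $j$-interval with an exit, where $u\ge1$. Suppose that every state greater than $j$ that is safe at time $u-1$ is also safe at time $u$. Then $[u-1,v]$ has cost at most $2^{j-c}$.
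\end{lemma}
\begin{proof}
Let $\Gamma$ be the alphabet of $[u,v]$, let $C$ be the $\Gamma$-component of $c$, and let $M=\{c,\ldots,j\}$. Consider the reduced run on $[u-1,v]$ from a set $S\subseteq Z_{u-1}$. By the assumptions, all its witnesses lie in $M$. We distinguish three cases.

\smallskip\noindent\textbf{Case 1:} $M\not\subseteq C$. The numbers $\alpha=|M\cap C|$ and $\beta=|M\setminus C|$ are positive, and their sum is $j-c+1$. Both $\{c,\ldots,n\}\cap C$ and $\{c,\ldots,n\}\setminus C$ are closed under $\Gamma$. By Lemma~\ref{lem:count}, the number of charged steps is at most
\[
  (2^\alpha-1)+(2^\beta-1)\le2^{\alpha+\beta-1}=2^{j-c},
\]
where the inequality is equivalent to $(2^{\alpha-1}-1)(2^{\beta-1}-1)\ge0$.

\smallskip\noindent\textbf{Case 2:} $M\subseteq C$, and some state of $(S_u\cap L)\setminus C$ is not $\Gamma$-stable. For $u\le t\le v$, let $U_t=S_t\cap L\cap C$ and $V_t=(S_t\cap L)\setminus C$. No transition under $\Gamma$ enters or leaves $C$. Hence, in each step after $u$, either all states of $U_{t-1}$ loop and $U_t=U_{t-1}$, or $\Phi(U_t)<\Phi(U_{t-1})$. The same holds for $V_t$. Let $U_t$ change $\mu$ times and $V_t$ change $\nu$ times. There are at most $\mu+\nu$ free steps after step $u$. Since every letter of $\Gamma$ occurs in the interval, $\nu\ge1$.

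The unions $U_t\cup V_{t'}$, for $t,t'\in[u,v]$, form $(\mu+1)(\nu+1)$ distinct subsets of $L$. Their values under $\Phi$ are distinct integers between $\Phi(S_v)$ and $\Phi(S_u)$. Therefore
\begin{equation}\label{eq:surplus}
  \Phi(S_u)-\Phi(S_v)\ge(\mu+1)(\nu+1)-1\ge2\mu+\nu .
\end{equation}
By Lemma~\ref{lem:count} with $X=\{c+1,\ldots,n\}$, at most $2^{j-c}-1$ charged steps have a witness other than $c$. After a step with witness $c$, state $c$ is unsafe and hence inactive. Before it can be a witness again, it must be entered from an active state of $L\cap C$, and this changes $U_t$. So at most $\mu+1$ steps have witness $c$.

The charged steps and the free steps after $u$ thus number at most $2\mu+\nu+2^{j-c}$ in total. If step $u$ is free, it decreases $\Phi$ as well. By~\eqref{eq:surplus}, the run reads at most $\Phi(S)-\Phi(S_v)+2^{j-c}$ letters.

\smallskip\noindent\textbf{Case 3:} $M\subseteq C$, and all states of $(S_u\cap L)\setminus C$ are $\Gamma$-stable. Here we use a different word. If step $u$ is free, we read $a_u$ and put $S'=S_u$. Otherwise we read nothing and put $S'=S$. In both cases, $S'\cap L=S_u\cap L$, and the states of $S'$ greater than $j$ are safe in $[u,v]$. We now drain $S'$ with $\Gamma$ until all active states up to $j$ are $\Gamma$-stable. Each step with a pivot in $L$ decreases $\Phi$. At most $|M|=j-c+1\le2^{j-c}$ steps have their pivot in $M$.

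It remains to check that the resulting set is contained in $Z_v$. The states of $(S'\cap L)\setminus C$ are safe at time $u$ and $\Gamma$-stable, so they do not move and are safe at time $v$. The states of $S'$ greater than $j$ lead only to safe states, by Lemma~\ref{lem:status}(a) with $X=\{j+1,\ldots,n\}$. All other states of $S'$ lie in $C$. Because of the exit, the root of $C$ is greater than $j$, so draining takes these states to states of $C$ greater than $j$. One state of $C$ greater than $j$ is safe, and hence all of them are, again by Lemma~\ref{lem:status}(a).
\end{proof}

\begin{lemma}\label{lem:noexit}
Every $j$-interval without an exit has cost at most $2^{j-c}-1$.
\end{lemma}
\begin{proof}
We use induction on $j$. If $j=c$, then a charged step $t$ would have witness $c$. The set $c\cdot a_t$ would be nonempty and would consist of safe states greater than $c$, giving an exit. So there is no charged step.

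Now let $[u,v]$ be a $(j+1)$-interval without an exit. We must bound its cost by $2^{j-c+1}-1$. If state $j+1$ does not change its status, this is~\eqref{eq:crude}. Otherwise it changes its status exactly once, by Lemma~\ref{lem:status}(b) applied to the subintervals with $X=\{j+1,\ldots,n\}$. Let this happen between times $t-1$ and $t$. Then $[u,t-1]$ and $[t,v]$ are $j$-intervals. If neither of them has an exit, the cost of $[u,v]$ is at most $2(2^{j-c}-1)+1$, as required.

Suppose that one of them has an exit. Let $C$ be the component of $c$ for the alphabet of $[u,v]$. It contains the components of $c$ for both subintervals, and it contains no safe state greater than $j+1$. The exit must therefore be due to state $j+1$, so $j+1\in C$. This state does not loop under $a_t$, since its status changes. Its successors under $a_t$ are larger states of $C$, and these are unsafe. Hence $j+1$ is unsafe in $[u,t-1]$ and safe in $[t,v]$.

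It follows that $[u,t-1]$ has no exit, and its cost is at most $2^{j-c}-1$ by induction. The exit belongs to $[t,v]$, and Lemma~\ref{lem:exit} bounds the cost of $[t-1,v]$ by $2^{j-c}$. The sum is $2^{j-c+1}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound was shown above, and so was the upper bound when no $\Sigma$-stable state is accepting. In the remaining case, state $n$ is accepting and $\Sigma$-stable, so it is never safe. Thus $[0,N]$ is an $(n-1)$-interval without an exit. By Lemma~\ref{lem:noexit}, applied to the set $I\subseteq Z_0$, there is a word $w$ with $I\cdot w\subseteq Z_N=Q\setminus F$ and
\[
  |w|\le\Phi(I)+2^{n-1-c}-1\le2^{c-1}+2^{n-1-c}-2=h(n).\qedhere
\]
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} tells how far the two earlier results can extend. Universality of $\kappa$-bounded ptNFAs is in \coNP\ if and only if $\Nk=\NP$. This equality would put $\NSpace(\kappa(N)\log N)$ inside \NP. The problem is \PSpace-hard if and only if $\Nk=\PSpace$. For $\kappa(n)=n^{o(1)}$, this would make every problem in \PSpace\ solvable in nondeterministic time $2^{N^{o(1)}}$.

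The classification carries over to inclusion and equivalence of $\kappa$-bounded ptNFAs or rpoNFAs, of which universality is a special case. For the upper bound, let $\A$ and $\B$ have at most $n$ states and $k$ letters, and fix an accepting path of $\A$ on a shortest word in $L(\A)\setminus L(\B)$. No pair of a state on this path and an active set of $\B$ occurs twice. By Lemma~\ref{lem:changes}, the word is shorter than $n(n+1)^k$. Both problems are therefore $\coNk$-complete.

Although ptNFAs and rpoNFAs have the same complexity for every alphabet bound, Theorem~\ref{thm:exact} separates them. Delete the barred states and their transitions from $\Clock_{n-1,2}$. The result is an rpoNFA with $n$ states that rejects a word only when no state is active. Read the active set as a binary number in which $p_{j,1}$ has weight $2^{j-1}$. Every letter that does not activate $\top$ decreases this number by at most one. So the shortest rejected word has length $2^{n-1}-1$, which is the square of $h(n)$ up to a constant factor.

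Two quantitative questions remain open. The bounds of Corollary~\ref{cor:nk} on $\ell(n,k)$ differ by a factor of $(2e)^k$, and we do not know the least constant that can replace $7$ in Corollary~\ref{cor:linear}.

\appendix
\section{Proofs}

We recall the standard argument for Lemma~\ref{lem:tm} in order to verify its bounds.

\begin{proof}[Proof of Lemma~\ref{lem:tm}]
Replace $\M$ by a one-tape machine that stays within $s=O(N^d)$ cells and simulates each step of $\M$ in $O(s)$ steps. We may assume that it has two possibly equal moves for every state and scanned symbol, and that its first move is deterministic. We model halting by a move that changes nothing.

Write a configuration as a word of length $s$ over a fixed alphabet. The scanned cell also records the state and the move to be made next. A run is written as $\#C_1\#C_2\#\cdots$. The symbols at positions $i-1$, $i$ and $i+1$ determine the symbol at position $i+s+1$, up to the choice of the next move. A word that starts with $\#C_1\#$, where $C_1$ is the initial configuration on $x$, is a prefix of a run if and only if it obeys this local rule wherever all four positions exist.

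Encode the symbols by binary blocks of one fixed length. Let $\A_x$ accept a word if at least one of the following holds:
\begin{itemize}
\item it is not a sequence of code blocks;
\item it does not start with the code of $\#C_1\#$;
\item it violates the local rule at some position;
\item none of its symbols contains an accepting state.
\end{itemize}
Each condition is recognized by an NFA with $O(s)$ states that can be constructed in logarithmic space. For the third one, the NFA guesses a block boundary, remembers three symbols, and counts up to the fourth. The words rejected by $\A_x$ are exactly the codes of those prefixes of runs on $x$ that include $\#C_1\#$ and an accepting state. An accepting computation of $\M$ with $t$ steps gives such a prefix with $O(st)$ configurations, and hence a rejected word of length $O(s^2t)$.
\end{proof}

\end{document}
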